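# Prices and Disclosure in Search Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms in a search market choose both a price and how much a visitor learns about her valuation. Selective consumers search for free, and casual consumers at a cost. I prove that a symmetric equilibrium always exists, and I solve for it in large markets. With many firms it is unique among all randomizations over prices and signals, and it has exactly two prices. On the order of $\sqrt n$ of the $n$ firms disclose fully and charge a price of order $1/\sqrt n$. The others charge nearly the monopoly price and disclose almost nothing. Competition thus drives the typical firm to no disclosure, reversing the conclusion reached when prices are fixed. Selective consumers approach the first best, while casual consumers lose all surplus. I also give conditions under which a small market supports a single price.

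**JEL Classifications:** D43, D83, L13

**Keywords:** information design, price dispersion, search market, heterogeneous search cost

> Price dispersion is a manifestation—and, indeed, it is the measure—of ignorance in the market.
>
> — George Stigler, *The Economics of Information*

## 1. Introduction

A software vendor sets a subscription fee and decides what the trial version can do. A retailer sets a price and decides how freely the product can be tried. The two decisions interact. Information separates enthusiastic buyers from indifferent ones, which helps against rivals. Concealment makes buyers alike, which helps to extract their surplus. The balance depends on whether the visitor compares many sellers or few.

Each decision is well understood in isolation. Stahl (1989) studies prices when some consumers search for free and others at a cost. Boleslavsky and Krasteva (2025), henceforth BK, study disclosure in the same market without prices. They find that in large markets further entry makes firms more informative, though never fully so. They leave the joint problem open. They suggest that it may have a single-price equilibrium with the disclosure they characterize, and they identify two obstacles: a firm can change its price and its signal together, and its demand curve is itself endogenous.

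This paper studies the joint problem, with no restriction on signals or on randomization. There are three results.

First, a symmetric equilibrium exists for every market size, search cost and prior.

Second, and mainly, a large market has a unique symmetric equilibrium, which I give explicitly. A firm makes one of exactly two offers. The *discount offer* combines a low price with full disclosure. The *premium offer* combines nearly the monopoly price with nearly no disclosure. The expected number of discounters grows like $\sqrt n$, so their share vanishes. The single-price equilibrium therefore does not exist in large markets, and the information that BK find there disappears from almost every firm. This requires a smooth positive density, but no log-concavity or other shape restriction.

Third, the single-price equilibrium does exist, and withstands all joint deviations, under explicit conditions suited to small markets.

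The main difficulty is uniqueness. Discounters could in principle charge many prices and pool valuations so as to leapfrog one another, and the resulting demand need be neither smooth nor convex. I show that whatever mixture the rivals use in equilibrium, a discounter's profit, maximized over signals, has no local minimum between two optimal prices. The proof shows that if demand is steep at some point, many firms must be competing there, so each has little demand left at lower values.

**Related Literature.** The closest paper is BK. An earlier version of it also considered pricing, as described by Au and Whitmeyer (2024); I have not been able to consult that version, and the current one treats the joint problem as open. Hwang and Hwang (2025) study disclosure without prices under a continuum of search costs.

Three papers combine prices and flexible disclosure with a single consumer type. Hwang, Kim and Boleslavsky (2019) study the frictionless market of Perloff and Salop (1985) and give sufficient conditions for a single-price equilibrium. Whitmeyer (2020) shows that when all consumers pay to search, firms earn monopoly profit and nobody searches. Au and Whitmeyer (2024) study posted prices with binary valuations.

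Two-price equilibria go back to Salop and Stiglitz (1977), where they rest on free entry and U-shaped costs. With constant costs and a homogeneous good, prices are continuously dispersed (Varian 1980; Stahl 1989), possibly with a gap (Chen and Zhang 2011). Here the two prices come from the firms' own choices of how differentiated to appear.

I borrow three tools: the duality of Dworczak and Martini (2019), the surplus-extracting threshold signal of Anderson and Renault (2006), and the approach to discontinuous games through limits of approximating games (Dasgupta and Maskin 1986; Simon and Zame 1990).

## 2. Setup

**Market.** There are $n\ge2$ firms with zero cost and a unit mass of risk-neutral consumers with unit demand. Valuations are independent across consumers and firms. They have distribution $F$ on $[\underline v,\bar v]$, with $\underline v>0$ and mean $\mu$. The density $f$ is continuously differentiable and strictly positive on $[\underline v,\bar v]$. A buyer obtains her valuation minus the price, and not buying yields zero. The outside option, absent in BK, makes the monopoly price finite.

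**Prices and Information Design.** An *offer* $\tau=(p,G)$ consists of a price $p\in[0,\bar v]$ and a distribution $G$ of the posterior mean $v$. Feasibility requires $G\in\mathrm{MPC}(F)$, the set of mean-preserving contractions of $F$. The *net value* is $w=v-p$. Let $G_\tau$ denote its distribution, and let $F_p(w)=F(w+p)$ be its distribution under full disclosure.

**Search Cost Heterogeneity.** A fraction $1-\alpha\in(0,1)$ of consumers are *selective* and visit every firm. The rest are *casual*. As in Stahl (1989), their first visit is free and each later visit costs $s>0$.

**Search Process and Timing.** Firms choose offers simultaneously. Consumers then search in random order with free recall, observing a firm's offer and signal realization only upon visiting. Beliefs about unvisited firms are passive. A consumer who is indifferent about buying buys, and ties between firms are split evenly.

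**Equilibrium.** A symmetric equilibrium is a distribution $\nu$ over offers, together with optimal search given $\nu$, such that $\nu$-almost every offer maximizes profit. A lottery over signals at a given price is itself a signal, so I identify strategies that induce the same joint distribution of $(p,v)$.

## 3. Preliminary Analysis

**Optimal Search Strategy.** Let $H=\int G_\tau\,d\nu$ be the distribution of net value at a random firm. The reservation value $r$ solves
$$\int (w-r)^+\,dH(w)=s. \tag{1}$$
A casual consumer continues while her best option, including the outside option, is below $r$ (Weitzman 1979). If $r=0$ and she holds no acceptable offer, she is indifferent and may continue with any fixed probability.

**Visits and Demand.** Let $y$ be the probability that a casual consumer searches on after a visit. Then $y=H(r-)$ if $r>0$, $y=0$ if $r<0$, and $y\in[0,H(0-)]$ if $r=0$. She visits a given firm with probability
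$$\eta=\tfrac1n(1+y+\dots+y^{n-1})\ \ge\ \tfrac1n.$$
Write $r^+=\max\{r,0\}$.

**Lemma 1 (Demand).** *In any symmetric equilibrium, profit $\Pi$ is positive and $H$ has no atom in $[0,\infty)$. A firm that delivers net value $w$ sells with probability*
$$D(w)=\begin{cases}0&\text{if } w<0,\\ H(w)^{n-1}&\text{if } 0\le w<r,\\ \alpha\eta+(1-\alpha)H(w)^{n-1}&\text{if } w\ge r^+.\end{cases} \tag{2}$$

**Firm's Decision.** A firm maximizes $p\int D\,dG_\tau$ over both components of its offer. A price change shifts the entire distribution of net values, so the best signal generally changes with the price.

### 3.1 Benchmarks

**Casual Consumers Only.** If $\alpha=1$, firms conceal, charge $\mu$, and take all the surplus (Whitmeyer 2020).

**Selective Consumers Only.** If $\alpha=0$ and $F^{n-1}$ is convex, a single-price equilibrium has full disclosure (Hwang, Kim and Boleslavsky 2019). Its price is
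$$p_0=\Big(n\int f\,dF^{n-1}\Big)^{-1},$$
which is approximately $1/(nf(\bar v))$ for large $n$.

## 4. Equilibrium Prices and Disclosure

### 4.1 Existence

**Proposition 1 (Existence).** *For every $(n,\alpha,s,F)$, a symmetric equilibrium exists.*

### 4.2 Large Markets

For $\lambda\in(0,1)$, define
$$x=(1-\alpha)(1-\lambda)^{n-1},\qquad q_L=\frac{\alpha}{n}+(1-\alpha)\frac{1-(1-\lambda)^n}{n\lambda},$$
$$B=\int_{\underline v}^{\bar v} f(v)\,d\big(1-\lambda+\lambda F(v)\big)^{n-1}.$$
When each firm discounts with probability $\lambda$, $x$ is the mass of selective consumers times the probability that no rival discounts. A discounter's demand is $q_L$, and the slope of that demand is $-(1-\alpha)B$. The main result follows.

**Proposition 2 (Large Markets).** *There is a constant $N$, depending only on $F$ and $\alpha$, such that for $n\ge N\max\{1,s^{-2}\}$ the symmetric equilibrium is unique. It has exactly two prices and does not depend on $s$. Casual consumers buy from the first firm they visit.*

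- *(Discount Offer). With probability $\lambda$, a firm discloses fully and charges*
$$p_L=\frac{q_L}{(1-\alpha)B}.$$
- *(Premium Offer). With probability $1-\lambda$, a firm charges $p_H$ and induces the distribution $G_H$ on $[p_H,p_H+\Delta]$, where*
$$p_H=\mu\,\frac{\alpha+x}{\alpha+2x},\qquad G_H(v)=\Big(\frac{v-p_H}{\Delta}\Big)^{\frac1{n-1}},\qquad \Delta=\frac{n\mu x}{\alpha+2x}.$$
- *(Indifference). The probability $\lambda$ is the unique solution in $(0,1)$ of*
$$\frac{q_L^2}{(1-\alpha)B}=\frac{\mu}{n}\,\frac{(\alpha+x)^2}{\alpha+2x}. \tag{3}$$

To see why, note that a firm can pool valuations and turn into price any surplus it would leave to a casual consumer. Only revenue from consumers who compare firms can justify leaving such surplus, and competition shrinks that revenue. A second visit then stops being worth its cost. Casual consumers become captive, and concealment at price $\mu$ guarantees profit $\alpha\mu/n$.

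Some firms still pursue the selective consumers. With $m$ transparent discounters, each charges about $1/(mf(\bar v))$ and sells about $(1-\alpha)/m$. Equating this profit to $\alpha\mu/n$ makes $m$ of order $\sqrt n$. An intermediate price sacrifices captive revenue and almost never beats so many discounters. Premium firms reveal a little only to break ties in the rare event that nobody discounts.

The order $s^{-2}$ in the threshold cannot be improved. To a consumer holding net value zero, a second visit is worth about $\lambda\mu$, which is of order $n^{-1/2}$. She would search again if $s$ were much smaller than that.

### 4.3 Small Markets

Proposition 2 rules out a single price in large markets. The next result confirms BK's suggestion in two other regions.

**Proposition 3 (Single Price).** *Let $f$ be log-concave.*

- *(High Search Cost). Suppose $p=s/(1-\alpha)$ satisfies $\mu-\underline v\le p\le\mu-s$. Suppose also that*
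$$G(v)=\Big(\frac{v-\mu+s}{ns}\Big)^{\frac1{n-1}}\quad\text{on }[\mu-s,\ \mu+(n-1)s]$$
*belongs to $\mathrm{MPC}(F)$. Then $(p,G)$ is an equilibrium.*
- *(Low Search Cost). Suppose $F^{n-1}$ is strictly convex and $p_0<\underline v$. For all sufficiently small $s$, there is a single-price equilibrium whose signal is that of BK. It converges to $(p_0,F)$ as $s\to0$.*

For example, the first case applies to a duopoly with values uniform on a unit interval, provided $(1-\alpha)/2\le s\le1/2$ and $\underline v$ is large enough.

## 5. Limits of Competition

Let $CS_{sel}$ and $CS_{cas}$ denote the expected surplus of each consumer type.

**Proposition 4 (Market Structure).** *Fix $(\alpha,s,F)$ and let $n\to\infty$.*

- *(Discounters). Their expected number and their price satisfy*
$$n\lambda\sim\sqrt{\frac{(1-\alpha)\,n}{\alpha\mu f(\bar v)}},\qquad p_L\sim\sqrt{\frac{\alpha\mu}{(1-\alpha)f(\bar v)\,n}}.$$
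- *(Vanishing Disclosure). Both $\mu-p_H$ and $\Delta$ are $O(e^{-c\sqrt n})$ for some $c>0$. The posterior mean at a random firm converges in distribution to the constant $\mu$.*
- *(Welfare). $\bar v-CS_{sel}\sim2p_L$ and $CS_{cas}\sim\lambda\mu$. Industry profit converges to $\alpha\mu$.*

In BK, every firm serves both segments with one signal. It conceals low values and reveals high ones, and it reveals more as $n$ grows. Once prices are flexible, firms specialize instead. Attracting selective consumers requires a price near zero, so a firm that keeps a high price gains almost nothing by revealing high values.

Each consumer type ends up with the limiting surplus of its own benchmark. Selective consumers get there more slowly, however: the price they pay is of order $n^{-1/2}$ rather than $n^{-1}$.

The order of limits also matters. Under the low-cost conditions of Proposition 3, letting $s\to0$ at fixed $n$ yields full disclosure. For any fixed $s>0$, letting $n\to\infty$ yields no disclosure at almost every firm.

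## 6. Concluding Remarks

When firms control both prices and information, a large search market separates into a few transparent discounters and many opaque high-price sellers. This is its only symmetric equilibrium.

Several questions remain open. For intermediate market sizes I establish existence but not uniqueness, and I do not locate the point at which the single-price equilibrium disappears. The two-price profile remains an equilibrium for any distribution of casual search costs bounded below by $s$, since nobody wants a second visit, but my uniqueness proof assumes a common cost. Asymmetric equilibria, and search costs that extend down to zero, are also not covered.

## Appendix

Let $f_{\min}$ and $f_{\max}$ be the extreme values of $f$. For an offer $\tau=(p,G)$, define
$$S_\tau(w)=\int_{-\infty}^w\big(F_p(z)-G_\tau(z)\big)dz=\int(z-w)^+\,d(F_p-G_\tau)(z).$$
This function is nonnegative and vanishes outside $(\underline v-p,\bar v-p)$.

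**Lemma A1.** *If $S_\tau(t)=0$, then $G_\tau(t-)=G_\tau(t)=F_p(t)$. Moreover, for $h>0$, $G_\tau$ puts mass at most $2f_{\max}h$ on each of $[t-h,t]$ and $[t,t+h]$.*

*Proof.* Since $t$ minimizes $S_\tau$, we have $F_p(t)-G_\tau(t-)\le0\le F_p(t)-G_\tau(t)$, which forces equality. Then
$$0\le S_\tau(t+2h)\le 2f_{\max}h^2-h\,G_\tau([t,t+h]).$$
The left side is symmetric. ∎

**Lemma A2.** *Let $u\ge0$ be continuous and nondecreasing on $[\underline v-p,\bar v-p]$. The maximum $V$ of $\int u\,dG_\tau$ over offers with price $p$ is attained. There is a continuous, convex, nondecreasing multiplier $\phi\ge u$ on this interval with $\int\phi\,dF_p=V$. Every maximizer $\tau$ satisfies:*

- *(a) $\phi=u$ on the support of $G_\tau$.*
- *(b) $\phi$ is affine on every interval on which $S_\tau>0$.*
- *(c) If $S_\tau(a)=0$, then $\int_{w\le a}u\,dG_\tau=\int_{w\le a}\phi\,dF_p$.*
- *(d) For $t>0$, $\int\min\{u,t\}\,dG_\tau\ge\int\min\{u,t\}\,dF_p$.*

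*Proof.* Attainment follows from compactness. For a continuous piecewise linear objective, Theorem 2 of Dworczak and Martini (2019) gives a convex majorant whose integral under the prior equals the maximum. Apply it to such objectives converging uniformly to $u$ from above. Replace each majorant $\phi_j(w)$ by $\min_{w'\ge w}\phi_j(w')$, which is convex, nondecreasing and still above $u$.

The integrals of these functions are bounded, so a subsequence converges pointwise below the upper endpoint. The limit $\phi\ge u$ is convex and nondecreasing, and $\int\phi\,dF_p\le V$ by Fatou's lemma. If $\phi$ exceeds $\max u$ at some point, continue it along a tangent from there. It is then bounded and extends continuously to the endpoint.

For a maximizer,
$$V=\int u\,dG_\tau\le\int\phi\,dG_\tau=\int\phi\,dF_p-\int S_\tau\,d\phi'\le V.$$
This gives $\int\phi\,dF_p=V$, (a) and (b). By Lemma A1, $G_\tau$ and $F_p$ coincide as measures on $\{S_\tau=0\}$. On each component of $\{S_\tau>0\}$, $G_\tau$ is a mean-preserving contraction of $F_p$, while $\phi$ is affine and $\min\{\phi,t\}$ is concave. Together with (a), this gives (c) and (d). ∎

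Multipliers are always extended as constants to the left of their domains, which preserves convexity.

### Proof of Lemma 1

By (1), $r\le\bar v-s$. Full disclosure at a small price therefore sells to some casual consumers on their first visit. Hence $\Pi>0$, and prices are almost surely positive.

The probability of sale is nondecreasing in $w$. If $H$ had an atom at $w_0\ge0$, a positive measure of offers would have an atom there. An arbitrarily small price cut would win all ties at $w_0$ among selective consumers and lose no sales, which is profitable. So there is no such atom.

A selective consumer thus buys at $w\ge0$ with probability $H(w)^{n-1}$. A casual consumer buys at $w\ge r^+$ whenever she visits. She buys at $w\in[0,r)$ exactly when every rival delivers less. ∎

### Proof of Proposition 1

*Step 1: Smoothed games.* For arbitrary $(H,r,y)$, with $\eta$ computed from $y$, let $D=D_1+D_2$ vanish for $w<0$. For $w\ge0$ set
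$$D_1(w)=(1-\alpha)H(w)^{n-1},\qquad D_2(w)=\begin{cases}\alpha\min\{H(w),y\}^{n-1}&\text{if } w<r,\\ \alpha\eta&\text{if } w\ge r.\end{cases}$$
Both parts are nondecreasing and right-continuous.

Add to each net value independent noise $\xi$, uniform on $[0,1/k]$. Given a strategy, let $H^k$ be the distribution of $w+\xi$, let $r^k$ be its reservation value, and let $y^k=\min\{1,k(r^k)^+\}H^k(r^k)$. Let $D^k$ be the corresponding function.

The payoff $p\,\mathbb E[D^k(w+\xi)]$ is jointly continuous in the firm's offer and the rivals' strategy, and the set of offers is compact and metrizable. By Glicksberg's (1952) fixed point theorem, some $\nu^k$ is a best response to itself. Call its payoff $\Pi^k$.

*Step 2: The limit is optimal.* Along a subsequence, $\nu^k\to\nu$, $H^k\to H$, $r^k\to r$ and $y^k\to y$, where $H$ and $r$ are those of $\nu$. Moreover $y=0$ if $r<0$, $y\le H(0)$ if $r=0$, and $y\in[H(r-),H(r)]$ if $r>0$. Define $D$ from $(H,r,y)$. For each $\epsilon>0$ and all large $k$,
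$$D_i(w-\epsilon)-\epsilon\le D_i^k(w)\le D_i(w+\epsilon)+\epsilon\quad\text{for all }w\text{ and }i=1,2. \tag{A1}$$
Let $\Pi=\sup_\tau p\int D\,dG_\tau$, which is positive as in Lemma 1. Small price cuts and the lower bound in (A1) give $\liminf\Pi^k\ge\Pi$.

Let $M^k\to M$ be the joint laws of $(p,w+\xi)$. Along a further subsequence, the measures $D^k_iM^k$ converge to limits $\rho_i$. The upper bound in (A1) gives $\rho_i\le D_iM$. Thus
$$\Pi\le\lim\Pi^k=\int p\,d(\rho_1+\rho_2)\le\int pD\,dM\le\Pi.$$
So $\nu$ is optimal against $D$. Prices are then almost surely positive, and hence $\rho_1=D_1M$.

*Step 3: $D$ is the true demand.* Each $H^k$ is continuous, so $D_1^kM^k$ gives an interval of net values mass at most $(1-\alpha)/n$ times the increment of $(H^k)^n$. Hence $\rho_1$ gives a point $w_0\ge0$ mass at most
$$(1-\alpha)\frac{H(w_0)^n-H(w_0-)^n}{n}.$$
If $H$ had an atom at $w_0$, this would be strictly less than $(1-\alpha)H(w_0)^{n-1}[H(w_0)-H(w_0-)]$, contradicting $\rho_1=D_1M$. So $H$ has no atom in $[0,\infty)$. Therefore $y$ describes optimal search and $D$ equals (2). ∎

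### Proof of Proposition 2

By Proposition 1, it suffices to show that every symmetric equilibrium has the stated form. Fix one, and set
$$u(w)=H(w)^{n-1}\mathbf 1\{w\ge0\},\qquad V(p)=\max_G\int u(v-p)\,dG(v).$$
Below, $c$ and $C$ are positive constants that depend only on $(F,\alpha)$ and may change from line to line. The number $n$ is large, and the terms $O(\cdot)$ and $o(1)$ in $n$ are uniform over equilibria.

**Claim 1.** *We have $u(w)\le C/(n(\bar v-w)^2)$ for $w<\bar v$. For $n>C/s^2$, we have $r<0$ and $\int w^+dH\le C/\sqrt n$.*

*Proof.* Full disclosure at price $(\bar v-w)/2$ delivers net value at least $w\geq 0$ with probability at least $c(\bar v-w)$. It therefore earns at least $c(\bar v-w)^2u(w)$. Since $\Pi\le\bar v/n$, the first bound follows. Consequently $\int_0^{\bar v}H^n\,dw\le C/\sqrt n$.

Let $R=\int(v-r^+)^+dF$. A firm can reveal only whether its value exceeds $r^+$ and charge the conditional mean less $r^+$. Hence $\Pi\ge\alpha\eta R$. On the other hand, every offer satisfies
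$$p\,G_\tau([r^+,\infty))+\int(w-r^+)^+dG_\tau=\int_{v\ge p+r^+}(v-r^+)\,dG\le R.$$
Also $D\le\alpha\eta\mathbf 1\{w\ge r^+\}+u$. So an optimal offer satisfies
$$\alpha\eta\int(w-r^+)^+dG_\tau\le p\int u\,dG_\tau\le\int(\bar v-w)u(w)\,dG_\tau.$$
Average over $\nu$, use $\eta\ge1/n$, and integrate by parts:
$$\alpha\int(w-r^+)^+dH\le\int_0^{\bar v}H^n\,dw\le C/\sqrt n.$$
If $r\ge0$, the left side equals $\alpha s$, which is impossible for $n>C/s^2$. ∎

From now on,
$$D(w)=\frac\alpha n\mathbf 1\{w\ge0\}+(1-\alpha)u(w),\qquad \Pi\ge\frac{\alpha\mu}{n}. \tag{A2}$$
An offer with $p<\underline v$ sells to every casual visitor. If it is optimal, its signal therefore attains $V(p)$, and Lemma A2 applies to it.

**Claim 2.** *For some constant $K$, offers with $p\le K/\sqrt n$ have probability at least $c/\sqrt n$. Moreover, for $w\le\bar v$ and all $p$,*
$$u(w)\le Ce^{-c\sqrt n(\bar v-w)},\qquad V(p)\le\frac{C}{\sqrt n}e^{-c\sqrt n\,p}. \tag{A3}$$

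*Proof.* By Claim 1, choose $K$ with $u(\bar v-K/\sqrt n)\le1/2$. Then $H$ has mass at least $1/(2n)$ above $\bar v-K/\sqrt n$. Only offers with $p\le K/\sqrt n$ contribute to this mass. By Lemma A1, each contributes at most $2f_{\max}K/\sqrt n$. So these offers have probability at least $c/\sqrt n$.

Take $w_0\ge\underline v$ with $t=u(w_0)>0$. By Lemma A2(d), each such offer satisfies
$$\int\min\{u,t\}\,dG_\tau\ge t\,f_{\min}\big(\bar v-w_0-K/\sqrt n\big)^+.$$
In aggregate, however,
$$\int\min\{u,t\}\,dH\le\int_0^1\min\{z^{n-1},t\}\,dz\le\frac{t\,(1+\log(1/t))}{n-1}.$$
Comparing the two gives $\log(1/t)\ge c\sqrt n(\bar v-w_0)-C$. Monotonicity of $u$ extends this bound below $\underline v$, with a smaller $c$.

The bound on $u$ is convex in $w$, so its expectation is largest under full disclosure. This gives the bound on $V$. ∎

Call an optimal offer a *discount offer* if $p\le\mu/2$ and a *premium offer* otherwise. Let $\lambda$ be the probability of a discount offer.

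Fix $\epsilon_0\in(0,\underline v/2)$ so small that every distribution on $[\mu-\epsilon_0,\mu+\epsilon_0]$ with mean $\mu$ lies in $\mathrm{MPC}(F)$. This is possible because $\int(v-t)^+dF>(\mu-t)^+$ at and near $t=\mu$. Consequently, *every distribution of net values on $[0,\epsilon_0]$ with mean $m$ is feasible at price $\mu-m$.*

**Claim 3.** *Discount offers have $c\le\sqrt n\,p\le C$, and $c\le\sqrt n\,\lambda\le C$. Premium offers deliver net values in $[0,\epsilon_0]$.*

*Proof.* For a discount offer, (A2) and (A3) give
$$\alpha\mu/2\le\alpha(\mu-p)\le C\sqrt n\,p\,e^{-c\sqrt n\,p}.$$
This bounds $\sqrt n\,p$ on both sides. The lower bound on $\lambda$ is in Claim 2. The upper bound follows from Claim 1, since a discount offer has mean net value at least $\mu/2$.

Now consider a premium offer. Its net values are at most $\bar v-\mu/2$, where $u\le\delta_n:=Ce^{-c\sqrt n}$. Let $h_+$ be its mass above $\epsilon_0$ and $h_-$ its mass below $0$. Move both masses to $0$, and charge the price $\tilde p$ that makes the new distribution feasible.

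Mean net value plus price equals $\mu$, and all original net values are at least $\underline v-p$. Hence
$$\tilde p-p\ge\epsilon_0h_+-(p-\underline v)h_-,$$
where $p>\underline v$ if $h_->0$. The new demand $\tilde q$ lies in $[\alpha/n,\alpha/n+\delta_n]$. It exceeds the old demand $q$ by at least $\alpha h_-/n-\delta_nh_+$. Therefore
$$\tilde p\tilde q-pq=(\tilde p-p)\tilde q+p(\tilde q-q)\ge h_+\Big(\frac{\alpha\epsilon_0}{n}-\bar v\delta_n\Big)+h_-\Big(\frac{\alpha\underline v}{n}-\bar v\delta_n\Big).$$
Both brackets are positive, so optimality forces $h_+=h_-=0$. ∎

Discount offers deliver net values above $\underline v-C/\sqrt n>\epsilon_0$. The two kinds of offer thus occupy disjoint ranges of net values.

**Claim 4.** *Premium offers have price $p_H$ and average signal $G_H$. Profit $\Pi$ equals the right side of (3).*

*Proof.* Let $\widehat D$ be the concave envelope of $D$ on $[0,\epsilon_0]$. Every distribution on this interval is feasible at the appropriate price. Hence $\widehat D(m)\le\Pi/(\mu-m)$, with equality when $m$ is the mean net value of a premium offer. The right side is strictly convex in $m$, so equality holds at only one $m$. There is thus one premium price, $p_H=\mu-m$.

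Let $J$ be the average distribution of net values of premium offers, and let $\Delta$ be the top of its support. Since $J$ is atomless, $m\in(0,\epsilon_0)$. The tangent $L$ to $\Pi/(\mu-w)$ at $m$ therefore satisfies $L\ge\widehat D\ge D$. Since $\int D\,dJ=L(m)$, we have $D=L$ on the support of $J$.

That support is all of $[0,\Delta]$. Otherwise take a point $w_1<\Delta$ outside it, and let $w_2$ be the next support point. Then $D(w_1)=D(w_2)=L(w_2)>L(w_1)$, a contradiction.

Thus $D=\alpha/n+xJ^{n-1}$ is affine on $[0,\Delta]$. So $J(w)=(w/\Delta)^{1/(n-1)}$ and $m=\Delta/n$. The level and slope of $L$ give
$$\frac{\alpha+x}{n}=\frac{\Pi}{p_H},\qquad\frac x\Delta=\frac{\Pi}{p_H^2}.$$
Together with $p_H=\mu-\Delta/n$, these yield the stated formulas. ∎

The next claim is the key to the discount price. It assumes no smoothness of $u$ beyond continuity.

**Claim 5.** *Let $a\in(\underline v,\bar v)$ and $\beta>0$. Suppose that $e(w)=u(w)-u(a)-\beta(w-a)$ is nonnegative near $a$ and is not identically zero on any neighborhood of $a$. Then some discount offer $\tau$ has $S_\tau(a)=0$, has $a$ in the support of $G_\tau$, and satisfies*
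$$\int_{w\le a}u\,dG_\tau\le\frac{f_a\,u(a)^2}{\beta},\qquad\text{where } f_a=\max_{v\ge a}f(v).$$

*Proof.* Only discount offers have mass near $a$. Let $\omega(t)=\max_{|w-a|\le t}e(w)$. This function is continuous, vanishes at $0$, and is positive for $t>0$. Throughout this proof $n$ is fixed and $t$ is small.

*Step 1.* Suppose $\epsilon\le t/2$ and $\omega(t)>4\omega(\epsilon)$. I show that for any discount offer with a support point $z\in[a-\epsilon,a+\epsilon]$, the function $S_\tau$ vanishes somewhere in $[a-t,a+t]$.

Otherwise the offer's multiplier $\phi$ is affine on $[a-t,a+t]$. Then $\phi(w)-u(a)-\beta(w-a)$ is affine there, is at least $e\ge0$, and equals $e(z)$ at $z$. Since $z$ is at least $t/2$ from both ends, this affine function is at most $4e(z)$ on the whole interval. So $\omega(t)\le4\omega(\epsilon)$, a contradiction.

By Lemma A1, every discount offer therefore has mass at most $8f_{\max}t$ in $[a-\epsilon,a+\epsilon]$.

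*Step 2.* Given $t$, let $\epsilon$ be the largest number in $(0,t/2]$ with $\omega(\epsilon)\le\omega(t)/5$. By Step 1,
$$\omega(\epsilon)\le(n-1)[H(a+\epsilon)-H(a-\epsilon)]+\beta\epsilon\le(8nf_{\max}+\beta)t.$$
Either $\epsilon=t/2$ or $\omega(\epsilon)=\omega(t)/5$. In both cases $\omega(t/2)\le5(8nf_{\max}+\beta)t$, so $\omega$ is bounded by a linear function near zero.

Hence there is a sequence $\epsilon_j\to0$ with $\omega(8\epsilon_j)>4\omega(\epsilon_j)$. Otherwise $\omega(8^{-j}t)\ge4^{-j}\omega(t)$ for some $t>0$ and all $j$, which contradicts the linear bound.

*Step 3.* Let $A$ be the set of discount offers with $S_\tau(a)=0$ and $a$ in the support of $G_\tau$. By Step 1, every offer has mass at most $64f_{\max}\epsilon_j$ in $[a,a+\epsilon_j]$.

For each offer outside $A$, this mass is eventually zero. Indeed, either $a$ is outside its support, or $S_\tau>0$ near $a$ and Step 1 applies. By dominated convergence, these offers together contribute $o(\epsilon_j)$.

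For an offer in $A$, Lemma A1 and $S_\tau(a+\epsilon_j)\ge0$ give $\int_0^{\epsilon_j}[G_\tau(a+z)-G_\tau(a)]\,dz\le f_a\epsilon_j^2/2$. Therefore
$$\int_0^{\epsilon_j}[H(a+z)-H(a)]\,dz\le\nu(A)f_a\,\epsilon_j^2/2+o(\epsilon_j^2).$$
On the other hand, $e\ge0$ implies
$$H(a+z)-H(a)\ge\frac{\beta z}{(n-1)H(a)^{n-2}}+O(z^2).$$
It follows that $\nu(A)\ge\beta/[(n-1)H(a)^{n-2}f_a]$.

Finally, $\int_{w\le a}u\,dH\le H(a)^n/n$. So some offer in $A$ has
$$\int_{w\le a}u\,dG_\tau\le\frac{H(a)^n}{n\,\nu(A)}\le\frac{f_a\,u(a)^2}{\beta}.\qquad∎$$

**Claim 6.** *All discount offers have the same price.*

*Proof.* Suppose $p'<p''$ are both discount prices. Let $\kappa=\alpha/((1-\alpha)n)$ and $\pi(p)=p(\kappa+V(p))$. Near $[p',p'']$, the best profit at price $p$ is $(1-\alpha)\pi(p)$. The function $\pi$ is continuous and is maximized at both $p'$ and $p''$. So it has a local minimum at some $p^*\in(p',p'')$.

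By Claim 3, $p^*$ is of exact order $n^{-1/2}$. So is $V^*=V(p^*)$, by (A3) and because
$$V^*\ge V(p'')=\frac{\Pi}{(1-\alpha)p''}-\kappa.$$
Let $\phi$ be a multiplier at $p^*$, and write $\bar w=\bar v-p^*$ and $\bar\phi=\phi(\bar w)$. Extend $\phi$ by the constant $\bar\phi$ to the right of $\bar w$, and set
$$\Phi(\delta)=\int\phi(v-p^*-\delta)\,dF(v).$$
Then $\Phi(0)=V^*$, and $\Phi$ is continuously differentiable with
$$\Phi'(\delta)=-f(\bar v)\phi(\bar w-\delta)+f(\underline v)\phi(\underline v-p^*-\delta)+\int\phi(v-p^*-\delta)f'(v)\,dv. \tag{A4}$$

*Step 1: First-order condition.* For $\delta\ge0$, convexity of $\phi$ on $(-\infty,\bar w]$ gives $V(p^*+\delta)\le\Phi(\delta)$.

For a price cut $d>0$, replace $\phi$ beyond $\bar w-d$ by its left tangent at that point. Then add the function $\theta_d\,(w-\bar w+2d)^+/d$, where $\theta_d=(u(\bar w+d)-\phi(\bar w-d))^+$. The result is a convex majorant of $u$ on $(-\infty,\bar w+d]$. It differs from $\phi$ only on $[\bar w-2d,\bar w+d]$, and there by at most $3\theta_d+\bar\phi-\phi(\bar w-d)$. This bound tends to zero with $d$, by continuity of $u$ and $\phi$. Hence $V(p^*-d)\le\Phi(-d)+o(d)$.

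Since $p^*$ is a local minimum of $\pi$, the derivative of $(p^*+\delta)(\kappa+\Phi(\delta))$ must vanish at zero:
$$\kappa+V^*=-p^*\Phi'(0).$$
At $\delta=0$, the last two terms of (A4) are $O(V^*)$. Therefore $\bar\phi$ is of exact order one, and
$$-\Phi'(0)=(1+o(1))f(\bar v)\bar\phi,\qquad V^*=(1+o(1))\,p^*f(\bar v)\bar\phi. \tag{A5}$$

*Step 2: Second-order condition.* Let $\beta=7\bar\phi/(4p^*)$. I show that the left derivative $\phi'(\bar w-)$, which may be infinite, exceeds $\beta$.

If not, (A4) gives $\Phi'(\delta)-\Phi'(0)\le\delta\,(f(\bar v)\beta+C\bar\phi)$ for $\delta>0$. The derivative of $(p^*+\delta)(\kappa+\Phi(\delta))$ is then at most
$$\delta\big[2\Phi'(0)+p^*f(\bar v)\beta+Cp^*\bar\phi\big]+o(\delta).$$
By (A5), the bracket equals $f(\bar v)\bar\phi\,(-\tfrac14+o(1))$, which is negative. So $\pi(p^*+\delta)<\pi(p^*)$ for small $\delta>0$, a contradiction.

*Step 3: A point where Claim 5 applies.* Define
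$$\ell(w)=\bar\phi-\beta(\bar w-w),\qquad w_1=\inf\{w:\phi'(w-)>\beta\}<\bar w.$$
On $[w_1,\bar w]$, the function $\phi-\ell$ increases strictly to zero. Moreover, $\phi$ is not affine on any neighborhood of $w_1$.

Take an offer $\tau^*$ attaining $V^*$. It has a support point $w_2\in(w_1,\bar w]$. Otherwise $S_{\tau^*}(w_1)>0$, and $\phi$ would be affine near $w_1$. By Lemma A2(a), $u(w_2)=\phi(w_2)$.

Let $w_0$ be the largest point below $\bar w$ at which $u\ge\ell$. Since $u\geq 0$ and $\ell$ vanishes at $\bar w-4p^*/7$, this point exists and lies in $[\bar w-4p^*/7,\,w_1)$. We have $u(w_0)=\ell(w_0)$, and $u<\ell$ on $(w_0,\bar w)$. For $w\in[w_1,w_2)$,
$$(u-\ell)(w)\le(\phi-\ell)(w)<(\phi-\ell)(w_2)=(u-\ell)(w_2)\le0.$$
So the minimum of $u-\ell$ on $[w_0,w_2]$ is negative and is attained only in the interior. Let $a$ be the smallest minimizer. It satisfies the hypotheses of Claim 5, with $a\ge\bar v-2p^*$ and $u(a)<\ell(a)\le\bar\phi$.

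*Step 4: Contradiction.* Let $\tau=(p,G)$ be the offer given by Claim 5, and let $\phi_p$ be its multiplier. By Lemma A2(a) and (c), $\phi_p(a)=u(a)$ and
$$\int_{w\le a}\phi_p\,dF_p\le(1+o(1))\frac{f(\bar v)\bar\phi^2}{\beta}.$$
The same bound holds with $F_{p^*}$ in place of $F_p$. To see this, note that $|p-p^*|=O(n^{-1/2})$, so the two densities have ratio $1+o(1)$ on their common support. The remaining part of the support of $F_{p^*}$ below $a$ has length $O(n^{-1/2})$. On it $\phi_p$ takes its minimum value, which is at most $\int_{w\le a}\phi_p\,dF_p\,/F_p(a)$, and $F_p(a)\to1$.

Define $\psi=\max\{\ell,\phi_p\}$ on $(-\infty,a]$ and $\psi=\ell$ on $[a,\bar w]$. Since $\phi_p(a)<\ell(a)$, this function is convex. It also majorizes $u$. Therefore
$$V^*\le\int\psi\,dF_{p^*}\le\int\ell^+dF_{p^*}+\int_{w\le a}\phi_p\,dF_{p^*}\le(1+o(1))\,f(\bar v)\Big(\frac{\bar\phi^2}{2\beta}+\frac{\bar\phi^2}{\beta}\Big).$$
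The last expression equals $(\tfrac67+o(1))\,p^*f(\bar v)\bar\phi$. This contradicts (A5). ∎

**Claim 7.** *Discount offers disclose fully, and their price is $p_L$.*

*Proof.* Let $p$ be the discount price. The average discount signal is itself optimal. Let $\bar G$ be its distribution of net values, and let $S$ be the associated function from the start of the Appendix.

On $[\underline v-p,\bar v-p]$ we have $u=(1-\lambda+\lambda\bar G)^{n-1}$. The function $u_F=(1-\lambda+\lambda F_p)^{n-1}$ is strictly convex on this interval. Indeed, its second derivative has the sign of $(n-2)\lambda f^2+(1-\lambda+\lambda F)f'$, and $n\lambda\ge c\sqrt n$.

Suppose $I$ is a component of $\{S>0\}$. The multiplier is affine on $I$ and is at least $u=u_F$ at its endpoints. So it exceeds $u_F$ inside $I$. By Lemma A2(a), $\bar G>F_p$ at every support point of $\bar G$ in $I$.

However, $\bar G(z)<F_p(z)$ for some $z\in I$, because $S$ rises from zero. Let $z'$ be the first point above $z$ at which the continuous functions $\bar G$ and $F_p$ meet. There is no support point in $[z,z')$, so
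$$\bar G(z')=\bar G(z)<F_p(z)<F_p(z'),$$
a contradiction. Hence $S=0$ and $\bar G=F_p$.

A discounter's demand is therefore $q_L$. If it keeps full disclosure and changes its price, its demand has derivative $-(1-\alpha)B$. The first-order condition gives $p=p_L$. ∎

Both offers earn $\Pi$, so (3) holds.

**Claim 8.** *Equation (3) has at most one solution in $(0,1)$.*

*Proof.* The right side of (3) lies in $[\alpha\mu/n,\mu/n]$. We have
$$f_{\min}\big(1-(1-\lambda)^{n-1}\big)\le B\le f_{\max},\qquad(1-\alpha)\frac{1-(1-\lambda)^n}{n\lambda}\le q_L\le\frac1{n\lambda},$$
and the lower bound on $q_L$ is decreasing in $\lambda$. Hence every solution has $c\le\sqrt n\,\lambda\le C$.

Let $g(z)=f(F^{-1}(1-z))$, which is continuously differentiable. Integration by parts gives
$$B=f(\bar v)-f(\underline v)(1-\lambda)^{n-1}+\int_0^1g'(z)(1-\lambda z)^{n-1}dz.$$
On the stated range, it follows that $B=f(\bar v)+o(1)$ and $\lambda\,dB/d\lambda=o(1)$. On the same range, $x$ and $\lambda\,dx/d\lambda$ are $o(1)$, and the elasticity of $q_L$ in $\lambda$ is $-1+o(1)$.

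The left side of (3) thus has elasticity $-2+o(1)$, and the right side has elasticity $o(1)$. They cross at most once. ∎

Claims 1–8 determine the equilibrium, which proves Proposition 2. ∎

### Proof of Proposition 3

*High search cost.* Under $(p,G)$, net values are at least $r=\mu-s-p\ge0$ and have mean $r+s$. So $r$ is the reservation value, $\eta=1/n$, and profit is $p/n$.

Substituting $s=(1-\alpha)p$ into (2) gives $D(w)\le(w-\mu+2p)^+/(np)$. This bound is convex in $w$. Any offer at price $p'$ therefore earns at most
$$\frac{p'}{np}\int(v-p'-\mu+2p)^+dF(v).$$
This expression is log-concave in $p'$, because convolutions of log-concave functions are log-concave (Prékopa 1973). Since $\mu-p\le\underline v$, it equals $p/n$ at $p'=p$ and has zero derivative there. So no deviation is profitable.

*Low search cost.* I use the following results of BK (Propositions 1, 3 and 5, Lemma 4, and Step 1 of the proof of their result on small search costs). Without prices, and with $F^{n-1}$ strictly convex, there is a unique symmetric equilibrium $G_s$, and $G_s\to F$ as $s\to0$. For small $s$, its unconditional demand has a continuous convex majorant $\phi_s$ with $\int\phi_s\,dF=1/n$. This majorant equals $F^{n-1}$ up to a threshold $v_L$ and is affine above it. Both $v_L$ and the reservation value tend to $\bar v$ as $s\to0$.

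Extend $\phi_s$ by zero below $\underline v$ and affinely above $\bar v$. It remains a convex majorant of demand. Since also $\int F^{n-1}dF=1/n$, the slope of the affine piece lies between the extreme slopes of $F^{n-1}$ on $[v_L,\bar v]$. Let $\phi_0$ be $F^{n-1}$ continued along its tangent at $\bar v$. Then $\phi_s'\to\phi_0'$ uniformly.

Let $\Phi_s(\delta)=\int\phi_s(v-\delta)\,dF$. The formula analogous to (A4) shows that $\Phi_s'$ is Lipschitz. It also shows that $\Phi_s$, $\Phi_s'$ and (almost everywhere) $\Phi_s''$ converge uniformly on compact sets to their counterparts for $\phi_0$. The function $\phi_0$ is log-concave, so $\Phi_0$ is too.

Set $p_s=-\Phi_s(0)/\Phi_s'(0)$, which tends to $p_0<\underline v$. At the common offer $(p_s,G_s)$, the outside option is irrelevant and profit is $p_s\Phi_s(0)$. A deviation to price $p_s+\delta$, with any signal, earns at most $(p_s+\delta)\Phi_s(\delta)$.

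The logarithm of this bound has zero derivative at $\delta=0$. For small $s$, it is strictly concave on a fixed neighborhood of zero. Outside that neighborhood, $(p_0+\delta)\Phi_0(\delta)$ is bounded away from its maximum, so uniform convergence rules out the remaining deviations. ∎

### Proof of Proposition 4

By the proof of Claim 8, $B\to f(\bar v)$, $q_L\sim(1-\alpha)/(n\lambda)$ and $x\le e^{-c\sqrt n}$. Equation (3) then gives $n\lambda^2\to(1-\alpha)/(\alpha\mu f(\bar v))$, and $p_L\sim1/(n\lambda f(\bar v))$. The claims about $p_H$, $\Delta$, disclosure and industry profit follow from the formulas in Proposition 2.

Finally,
$$CS_{cas}=\lambda(\mu-p_L)+(1-\lambda)(\mu-p_H)\sim\lambda\mu,$$
and
$$\bar v-CS_{sel}=\int_0^{\bar v}H^n\,dw=p_L+\int_{\underline v}^{\bar v}(1-\lambda+\lambda F)^n\,dv+O\big((1-\lambda)^n\big).$$
The last integral is asymptotic to $1/(n\lambda f(\bar v))$, and hence to $p_L$. ∎
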